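# An elementary proof of Grothendieck join–meet positivity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Thomas and Yong conjectured that $G_{\lambda\vee\mu}G_{\lambda\wedge\mu}-G_\lambda G_\mu$ expands in stable Grothendieck polynomials with alternating signs. Guo, Kang, Liu and Xiong proved this using the geometric Satake equivalence. We give a short proof that uses no geometry. A pair of partitions is encoded by a clan, and the product is computed by a subtraction-free recurrence along the edges of a graph of clans. Passing to the join and meet replaces a height function by its absolute value, and this operation sends edges to edges.

## 1. Introduction

Let $G_\lambda$ be the stable Grothendieck polynomial of a partition $\lambda$. By Buch [Bu] there is a finite expansion
$$G_\lambda G_\mu=\sum_\nu(-1)^{|\nu|-|\lambda|-|\mu|}\,c_{\lambda,\mu}^{\nu}\,G_\nu .$$
Put $(\lambda\vee\mu)_i=\max(\lambda_i,\mu_i)$ and $(\lambda\wedge\mu)_i=\min(\lambda_i,\mu_i)$.

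**Theorem 1.** *For all partitions $\lambda,\mu,\nu$ we have $c^{\nu}_{\lambda\vee\mu,\lambda\wedge\mu}\ge c^{\nu}_{\lambda,\mu}$. Equivalently,*
$$G_{\lambda\vee\mu}G_{\lambda\wedge\mu}-G_\lambda G_\mu\ \in\ \sum_\nu\mathbb N\cdot(-1)^{|\nu|-|\lambda|-|\mu|}G_\nu .$$

**Previous results.** Theorem 1 was conjectured by Thomas and Yong [TY, Conjecture 9.2]. Its lowest-degree part is the Schur positivity theorem of Lam, Postnikov and Pylyavskyy [LPP], for which combinatorial proofs follow from [NP] and [Sp]. Chan, Chen, Pak and Soskin [CCPS, Theorem 1.8] proved that the difference is signed Schur positive, which is weaker than Theorem 1; see [GKL] for a refinement.

The only previous proof of Theorem 1 known to us is that of Guo, Kang, Liu and Xiong [GKLX]. They degenerate products of Schubert varieties in the Beilinson–Drinfeld Grassmannian and identify Mirković–Vilonen cycles with the Temperley–Lieb basis. They then prove that their families have rational singularities and apply Kawamata–Viehweg vanishing.

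**What is new.** We prove Theorem 1 using only divided differences and three classical facts about individual Grothendieck polynomials, stated in Section 2. The main step is to compare two coefficients by running the recurrence of Lemma 4 along the folding map of Lemma 5. The proof also gives:

* an inequality for ordinary Grothendieck polynomials, valid before stabilization (Theorem 6);
* a counting rule for $c_{\lambda,\mu}^\nu$ in which Theorem 1 becomes an explicit injection (Proposition 7 and Remark 8).

**Credit.** Clans are due to Matsuki–Oshima [MO] and Yamamoto [Ya]. Wyser [Wy] used them to multiply inverse Grassmannian Schubert classes in cohomology. Pechenik and Weigandt [PW] extended his rule by a padding argument like the one in Section 5. Up to conventions, the polynomials $P_\gamma$ below are Wyser and Yong's $K$-theory representatives of $GL_p\times GL_p$-orbit closures [WY]. We prove everything we need about them directly. Our folding map is the analogue for clans of the recolouring of Temperley–Lieb diagrams used in [LPP] and [GKLX].

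## 2. Standard facts

Let $s_i$ be the transposition of $i$ and $i+1$, and let $\ell(w)$ be the length of a permutation $w$. Call $i$ a *descent* of $w$ if $w(i)>w(i+1)$. On $\mathbb Z[x_1,x_2,\dots]$ define
$$\pi_if=\frac{(1-x_{i+1})f-(1-x_i)\,s_if}{x_i-x_{i+1}} .$$
These operators satisfy the $0$-Hecke relations
$$\pi_i^2=\pi_i,\qquad \pi_i\pi_{i+1}\pi_i=\pi_{i+1}\pi_i\pi_{i+1},\qquad \pi_i\pi_j=\pi_j\pi_i\quad(|i-j|\ge2).$$
We have $\pi_if=f$ if and only if $s_if=f$, and in that case $\pi_i(fg)=f\,\pi_ig$. The *order* of a polynomial is the least degree of its terms. The operator $\pi_i$ lowers the order by at most one. A *Hecke word* for $w$ is a word equivalent to a reduced word for $w$ under the $0$-Hecke relations.

**(F1)** [LS; Bu, §2]. The Grothendieck polynomials $\mathfrak G_w$, $w\in S_\infty$, form a basis of $\mathbb Z[x_1,x_2,\dots]$. We have $\mathfrak G_{\rm id}=1$, and $\mathfrak G_w$ has order $\ell(w)$. Moreover $\pi_i\mathfrak G_w=\mathfrak G_{ws_i}$ if $i$ is a descent of $w$, and $\pi_i\mathfrak G_w=\mathfrak G_w$ otherwise.

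**(F2)** [FK; Bu, §§2–3]. The stable Grothendieck polynomial of $w$ is the symmetric series
$$G_w=\sum(-1)^{m-\ell(w)}x_{j_1}\cdots x_{j_m}.$$
The sum is over Hecke words $(i_1,\dots,i_m)$ for $w$ and sequences $1\le j_1\le\dots\le j_m$ such that $i_t>i_{t+1}$ whenever $j_t=j_{t+1}$. Keeping only the terms with $j_t\le i_t$ for all $t$ gives $\mathfrak G_w$. If $w$ has no descent other than $p$, and $\lambda=(w(p)-p,\dots,w(1)-1)$, then $G_w=G_\lambda$. The lowest-degree part of $G_\lambda$ is the Schur function $s_\lambda$.

**(F3)** [La; BKSTY, Theorem 1]. We have
$$G_w=\sum_\nu(-1)^{|\nu|-\ell(w)}\,t_{w,\nu}\,G_\nu\qquad\text{with } t_{w,\nu}\ge0 .$$
In fact $t_{w,\nu}$ counts the increasing tableaux of shape $\nu$ whose column reading word is a Hecke word for $w^{-1}$.

We write $[\mathfrak G_w]f$ for the coefficient of $\mathfrak G_w$ in $f$.

## 3. Clans and their polynomials

Fix $p\ge1$ and put $n=2p$.

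### Binary words

Let $a$ be a word with $p$ zeros and $p$ ones. Define $u_a\in S_n$ by replacing the zeros by $1,\dots,p$ and the ones by $p+1,\dots,n$, from left to right. Put $g_a=\mathfrak G_{u_a}$.

The length $\ell(a):=\ell(u_a)$ counts the pairs in which a one precedes a zero. The descents of $u_a$ are the $i$ with $a_ia_{i+1}=10$, and for these $u_as_i=u_{s_ia}$, where $s_ia$ is $a$ with letters $i,i+1$ exchanged. So (F1) gives
$$\pi_i(g_ag_b)=g_{s_ia}\,g_b\qquad\text{if }a_ia_{i+1}=10\text{ and }b_ib_{i+1}\ne10. \tag{1}$$

### The graph of clans

A *clan* $\gamma$ is an involution $z\in S_n$ with a sign $+$ or $-$ on each fixed point, the two signs occurring equally often. The $2$-cycles of $z$ are called *arcs*. We write a clan as a word, marking the two ends of each arc by the same capital letter, as in $A{+}A{-}$. A *descent* of $\gamma$ is a descent of $z$.

Suppose $1\le i<n$ and $z(i)<z(i+1)$. We draw an edge $\gamma\xrightarrow{i}\gamma'$ in two situations.

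* **Exchange.** Entries $i,i+1$ are not both signs, and $\gamma'$ is obtained by exchanging them.
* **Pairing.** Entries $i,i+1$ are opposite signs, and $\gamma'$ is obtained by replacing them by an arc.

Exchanging entries $i,i+1$ replaces $z$ by $s_izs_i$. If $\{z(i),z(i+1)\}\ne\{i,i+1\}$, then $s_i$ preserves the relative order of $z(i)$ and $z(i+1)$. In that case $i$ is a descent of exactly one of $z$ and $s_izs_i$, and that one is longer by $2$. A pairing raises both $\ell(z)$ and the number of arcs by $1$. This gives three properties.

**(E1)** A clan has an incoming $i$-edge if and only if $i$ is a descent. If $(i,i+1)$ is an arc, there are two such edges, undone by replacing the arc by ${+}{-}$ or ${-}{+}$. At any other descent there is one, undone by exchanging entries $i,i+1$.

**(E2)** A clan has no outgoing $i$-edge if $i$ is a descent or entries $i,i+1$ are equal signs. Otherwise it has exactly one.

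**(E3)** The number $d(\gamma)=p^2-\tfrac12\bigl(\ell(z)+\#\text{arcs}\bigr)$ drops by $1$ along every edge. It equals $p^2$ for clans without arcs. It equals $0$ for the *rainbow* $\rho$, the clan whose involution is the longest element $w_0$, and is positive for all other clans.

### Polynomials

A clan determines two binary words $a,b$, each with $p$ ones, as follows.

| entry $t$ of $\gamma$ | $+$ | $-$ | left end of an arc | right end of an arc |
|---|---|---|---|---|
| $(a_t,b_t)$ | $(1,0)$ | $(0,1)$ | $(0,0)$ | $(1,1)$ |

**Proposition 2** (cf. [WY]). *There are polynomials $P_\gamma$, one for each clan, such that:*

* (a) *$P_\gamma=g_ag_b$ if $\gamma$ has no arcs;*
* (b) *$\pi_iP_\delta=P_\gamma$ for every edge $\delta\xrightarrow{i}\gamma$;*
* (c) *$\pi_iP_\gamma=P_\gamma$ if entries $i,i+1$ of $\gamma$ are equal signs.*

The proof is a check of braid relations, given in Section 6. We record two consequences. First, (E1), (E2), (b), (c) and $\pi_i^2=\pi_i$ give
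$$\pi_iP_\gamma=P_\gamma\quad\text{if $1\le i<n$ and $\gamma$ has no outgoing $i$-edge.}\tag{2}$$
Second, if $\gamma$ has no arcs, then $a$ and $b$ are complementary, so $P_\gamma$ has order $\ell(a)+\ell(b)=p^2$. By (E1) and (E3), every clan $\gamma$ is reached from a clan without arcs by $p^2-d(\gamma)$ edges. Hence
$$P_\gamma\text{ has order at least }d(\gamma).\tag{3}$$

A clan is *noncrossing* if there are no $i<j<z(i)<z(j)$.

**Lemma 3.** *If $\gamma$ is noncrossing, with words $a,b$, then $P_\gamma=g_ag_b$ and $d(\gamma)=\ell(a)+\ell(b)$. In particular $P_\rho=1$.*

*Proof.* Use downward induction on $d(\gamma)$. Both claims hold if there are no arcs. Otherwise let $i$ be the left end of a shortest arc. Only signs lie strictly between its ends, so $i$ is a descent. There is therefore an edge $\delta\xrightarrow{i}\gamma$ which in positions $i,i+1$ reads
$${+}{-}\to AA,\qquad {+}A\to A{+},\qquad\text{or}\qquad {-}A\to A{-}.$$
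In the last two cases $A$ is a left end. In every case $\delta$ is noncrossing. Along the edge, one of the two binary words changes from $10$ to $01$ in these positions, while the other is unchanged and reads $01$ or $00$ there. Now apply (1), (b) and (E3). ∎

## 4. The recurrence and the folding map

For $w\in S_n$ put
$$N_w(\gamma)=(-1)^{\ell(w)-d(\gamma)}\,[\mathfrak G_w]P_\gamma .$$

**Lemma 4.** *We have $N_{\rm id}(\rho)=1$, and $N_{\rm id}(\gamma)=0$ for $\gamma\neq\rho$. If $i$ is a descent of $w\in S_n$, then*
$$N_w(\gamma)=\begin{cases}N_{ws_i}(\gamma')+N_{ws_i}(\gamma)&\text{if }\gamma\xrightarrow{i}\gamma',\\[2pt] 0&\text{if $\gamma$ has no outgoing $i$-edge.}\end{cases}$$

*Proof.* The coefficient of $\mathfrak G_{\rm id}$ is the constant term, so the first statement follows from $P_\rho=1$, (3) and (E3). If $i$ is a descent of $w$, then (F1) gives, for every polynomial $f$,
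$$[\mathfrak G_w]f=[\mathfrak G_{ws_i}](\pi_if-f).$$
By (b) and (2), $\pi_iP_\gamma-P_\gamma$ equals $P_{\gamma'}-P_\gamma$ in the first case and $0$ in the second. The signs are as stated because $\ell(ws_i)=\ell(w)-1$ and $d(\gamma')=d(\gamma)-1$. ∎

The *height* $h_\gamma(t)$, for $0\le t\le n$, is the number of $+$ signs minus the number of $-$ signs among the first $t$ entries of $\gamma$. The function $|h_\gamma|$ starts and ends at $0$, and it changes by $\pm1$ exactly where $h_\gamma$ does. So there is a unique clan $|\gamma|$ with the same involution as $\gamma$ and with height function $|h_\gamma|$. We call it the *fold* of $\gamma$.

**Lemma 5.** *If $\gamma\xrightarrow{i}\gamma'$, then $|\gamma|\xrightarrow{i}|\gamma'|$.*

*Proof.* Whether an exchange is allowed depends only on the involution. An exchange does not alter the left-to-right sequence of signs, so it commutes with folding.

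A pairing is allowed exactly when the heights at $i-1,i,i+1$ have the form $k,k\pm1,k$. It replaces them by $k,k,k$ and changes no other height. The folded heights $|k|,|k\pm1|,|k|$ have the same form. So the pairing is allowed in $|\gamma|$, and it produces $|\gamma'|$. ∎

**Theorem 6.** *For every clan $\gamma$ and every $w\in S_n$ we have $0\le N_w(\gamma)\le N_w(|\gamma|)$.*

*Proof.* Lemma 4 shows that all the numbers $N_w(\gamma)$ are nonnegative. For the second inequality, induct on $\ell(w)$. The case $w={\rm id}$ holds because $|\rho|=\rho$. Otherwise choose a descent $i$ of $w$. If $\gamma$ has no outgoing $i$-edge, then $N_w(\gamma)=0$ and we are done. If $\gamma\xrightarrow{i}\gamma'$, then Lemmas 4 and 5 and induction give
$$N_w(\gamma)=N_{ws_i}(\gamma')+N_{ws_i}(\gamma)\le N_{ws_i}(|\gamma'|)+N_{ws_i}(|\gamma|)=N_w(|\gamma|).\qquad∎$$

**Example.** The fold of ${+}{-}{-}{+}$ is ${+}{-}{+}{-}$, and
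$$\begin{aligned}P_{+-+-}-P_{+--+}&=\mathfrak G_{3142}\mathfrak G_{1324}-\mathfrak G_{3124}\mathfrak G_{1342}=x_1^2x_2^2(1-x_1)(1-x_3)\\&=\mathfrak G_{3412}-\mathfrak G_{4312}-\mathfrak G_{3421}+\mathfrak G_{4321}.\end{aligned}$$
Compare this with $G_{21}G_1-G_2G_{11}=G_{22}-G_{32}-G_{221}+G_{321}$, where the subscripts are partitions.

## 5. Proof of Theorem 1

Fix $r\ge1$ and take $p=3r$, so that $n=6r$. For a partition $\lambda$ with $|\lambda|\le r$, let $a(\lambda)$ be the binary word whose ones are in positions
$$p+j-\lambda_j\qquad(1\le j\le p).$$
It begins with $2r$ zeros and ends with $2r$ ones. Its $j$th one precedes exactly $\lambda_j$ zeros, so $\ell(a(\lambda))=|\lambda|$.

We first check that
$$G_{u}=G_\lambda\qquad\text{for }u=u_{a(\lambda)}.\tag{4}$$
The permutation $v=w_0u^{-1}w_0$ has no descent other than $p$, and $v(j)=j+\lambda_{p+1-j}$ for $j\le p$. Thus $G_v=G_\lambda$. In the sum (F2) for $G_u(x_1,\dots,x_k)$, reverse both sequences and substitute $i_t\mapsto n-i_t$ and $j_t\mapsto k+1-j_t$. This shows $G_u(x_1,\dots,x_k)=G_v(x_k,\dots,x_1)$ for every $k$, and (4) follows by symmetry.

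Now let $|\lambda|,|\mu|\le r$. Apply the table of Section 3 backwards to the pair $a(\lambda),a(\mu)$. Since both words have $p$ ones and $p$ zeros, we get equally many $+$ and $-$ signs, and equally many left and right ends. The first $2r$ entries are left ends, the last $2r$ are right ends, and only $2r$ entries lie between them. So the ends form a balanced string of brackets. Matching the brackets gives a noncrossing clan $\gamma(\lambda,\mu)$ with words $a(\lambda),a(\mu)$.

**Proposition 7.** *If $|\lambda|,|\mu|,|\nu|\le r$, then*
$$c^\nu_{\lambda,\mu}=\sum_{w\in S_n}N_w\bigl(\gamma(\lambda,\mu)\bigr)\,t_{w,\nu}.$$

*Proof.* Put $\gamma=\gamma(\lambda,\mu)$. By Lemma 3, $P_\gamma=g_{a(\lambda)}g_{a(\mu)}$ and $d(\gamma)=|\lambda|+|\mu|$. Write $f\equiv f'$ if $f$ and $f'$ agree after setting $x_i=0$ for $i>r$ and discarding all terms of degree greater than $r$.

Call $w\in S_\infty$ *central* if $\ell(w)\le r$ and all descents of $w$ lie strictly between $2r$ and $4r$. Take a reduced word for such a $w$, and split its set of letters into maximal intervals of consecutive integers. In each interval, the letter that occurs last commutes with all later letters, so it is a descent of $w$. Each interval has at most $r$ elements, so every letter lies strictly between $r$ and $5r$. Hence $w\in S_n$. All Hecke words for $w$ use the same set of letters, so the condition $j_t\le i_t$ in (F2) is automatic when $j_t\le r$. Thus $\mathfrak G_w\equiv G_w$ for central $w$.

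The permutations $u_{a(\lambda)}$ and $u_{a(\mu)}$ are central. With (4), this gives $P_\gamma\equiv G_\lambda G_\mu$. It also gives $\pi_iP_\gamma=P_\gamma$ unless $2r<i<4r$. By (F1), every $w\in S_\infty$ with $[\mathfrak G_w]P_\gamma\ne0$ therefore has all its descents in that range. Such a $w$ is either central or has $\ell(w)>r$, and in the latter case $\mathfrak G_w\equiv0\equiv G_w$. Consequently
$$G_\lambda G_\mu\equiv P_\gamma\equiv\sum_{w\in S_n}(-1)^{\ell(w)-|\lambda|-|\mu|}N_w(\gamma)\,G_w .$$

Expand the right side by (F3). We have $G_\kappa\equiv0$ for $|\kappa|>r$. The $G_\kappa$ with $|\kappa|\le r$ are linearly independent modulo $\equiv$, because their lowest-degree parts $s_\kappa(x_1,\dots,x_r)$ are. Comparing coefficients of $G_\nu$ proves the formula. ∎

**Proof of Theorem 1.** Given $\lambda,\mu,\nu$, choose $r\ge\max(1,|\lambda\vee\mu|,|\nu|)$. The number of ones among the first $t$ letters of $a(\lambda)$ is
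$$m_\lambda(t)=\#\{\,j\le p:\ p+j-\lambda_j\le t\,\}.$$
The set on the right is an initial segment of $\{1,\dots,p\}$. Therefore
$$m_{\lambda\vee\mu}=\max(m_\lambda,m_\mu),\qquad m_{\lambda\wedge\mu}=\min(m_\lambda,m_\mu).$$

The sum $m_\lambda+m_\mu$ determines the left and right ends of $\gamma(\lambda,\mu)$, and hence its involution. The difference $m_\lambda-m_\mu$ is its height function. Passing to the join and meet preserves the sum and replaces the difference by its absolute value. Thus
$$\gamma(\lambda\vee\mu,\lambda\wedge\mu)=|\gamma|,\qquad\text{where }\gamma=\gamma(\lambda,\mu).$$
By Proposition 7, Theorem 6 and (F3),
$$c^\nu_{\lambda\vee\mu,\lambda\wedge\mu}-c^\nu_{\lambda,\mu}=\sum_{w\in S_n}\bigl(N_w(|\gamma|)-N_w(\gamma)\bigr)\,t_{w,\nu}\ \ge\ 0.\qquad∎$$

**Remark 8 (an explicit injection).** Fix a reduced expression $w=s_{i_m}\cdots s_{i_1}$ for each $w\in S_n$. A *$w$-walk from $\gamma$* is a sequence $\gamma=\gamma_0,\gamma_1,\dots,\gamma_m=\rho$ in which each $\gamma_{t-1}$ has an outgoing $i_t$-edge and $\gamma_t$ is one of the two ends of that edge. By Lemma 4, $N_w(\gamma)$ counts these walks.

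So $c^\nu_{\lambda,\mu}$ counts triples consisting of a permutation $w$, a $w$-walk from $\gamma(\lambda,\mu)$, and a tableau counted by $t_{w,\nu}$. Folding every clan in the walk gives a triple counted by $c^\nu_{\lambda\vee\mu,\lambda\wedge\mu}$. This map is injective, because a walk is determined by its start and the times at which it moves, and folding preserves those times.

## 6. Proof of Proposition 2

The argument follows the pattern of the Matsumoto–Tits theorem on reduced words. For analogues of that theorem for involutions and clans, see [HMP] and [BP].

We define $P_\gamma$ by downward induction on $d(\gamma)$. At each stage we verify (b) for the edges entering $\gamma$, and (c) for $\gamma$.

If $\gamma$ has no arcs, define $P_\gamma$ by (a). No edge enters $\gamma$. If entries $i,i+1$ are equal signs, then both $g_a$ and $g_b$ are symmetric in $x_i,x_{i+1}$, so (c) holds.

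Now let $\gamma$ have an arc, and let $z$ be its involution. By (E1), some edge enters $\gamma$. Call $\pi_iP_\delta$ the *value* of an edge $\delta\xrightarrow{i}\gamma$. Below we display only the entries that change.

### Step 1. All edges entering $\gamma$ have the same value

Consider two distinct edges $\delta\xrightarrow{i}\gamma$ and $\delta'\xrightarrow{j}\gamma$ with $i\le j$.

**Case 1: $j\ge i+2$ and $\{z(i),z(i+1)\}\ne\{j,j+1\}$.** Undoing the $i$-edge either leaves $z(j),z(j+1)$ unchanged or applies $s_i$ to them. Since $\{z(j),z(j+1)\}\neq\{i,i+1\}$, the index $j$ remains a descent. Whether $(j,j+1)$ is an arc is also unaffected. The same holds with $i$ and $j$ interchanged. Undoing both changes, which occur in disjoint positions, therefore gives a clan $\eta$ with $\eta\xrightarrow{j}\delta$ and $\eta\xrightarrow{i}\delta'$. Both values equal $\pi_i\pi_jP_\eta$.

**Case 2: $j=i+1$.** Here $z(i)>z(i+1)>z(i+2)$. Put $\Pi=\pi_i\pi_j\pi_i=\pi_j\pi_i\pi_j$, and display positions $i,i+1,i+2$.

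*(i) No arc joins two of these positions.* Write the entries as $XYZ$. At most one is a sign. Permuting the three entries does not change how their images under the involution compare: the image of a sign stays inside the window, and the partners of the other entries stay in place outside it. Hence there are paths
$$ZYX\xrightarrow{i}YZX\xrightarrow{j}YXZ\xrightarrow{i}XYZ,\qquad ZYX\xrightarrow{j}ZXY\xrightarrow{i}XZY\xrightarrow{j}XYZ .$$
Both values equal $\Pi P_{ZYX}$.

*(ii) $(i,i+1)$ or $(i+1,i+2)$ is an arc.* These two situations are mirror images, so consider the first. Then $z(i+2)<i$, so $\gamma=AAB$ with the partner of $B$ to the left of the window. There are paths
$$B{+}{-}\xrightarrow{i}{+}B{-}\xrightarrow{j}{+}{-}B\xrightarrow{i}AAB,\qquad B{+}{-}\xrightarrow{j}BAA\xrightarrow{i}ABA\xrightarrow{j}AAB .$$
If $\delta={+}{-}B$, both values equal $\Pi P_{B+-}$. If $\delta={-}{+}B$, interchange the two displayed signs.

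*(iii) $(i,i+2)$ is an arc.* Then the middle entry is a sign, say $+$; the other sign is treated in the same way. So $\gamma=A{+}A$, $\delta={+}AA$ and $\delta'=AA{+}$. There are edges
$${+}{+}{-}\ \xrightarrow{j}\ {+}AA\ \xleftarrow{j}\ {+}{-}{+}\ \xrightarrow{i}\ AA{+}\ \xleftarrow{i}\ {-}{+}{+}.$$
By induction, $\pi_iP_{++-}=P_{++-}$ and $\pi_jP_{++-}=\pi_jP_{+-+}$. Therefore
$$\pi_iP_\delta=\pi_i\pi_jP_{++-}=\Pi P_{++-}=\Pi P_{+-+}.$$
In the same way, $\pi_jP_{\delta'}=\pi_j\pi_iP_{-++}=\Pi P_{-++}=\Pi P_{+-+}$.

**Case 3: $j\ge i+2$ and $\{z(i),z(i+1)\}=\{j,j+1\}$.** Since $i$ is a descent, $z(i+1)=j>i+1=z(j)$. So $z$ has a descent $k$ with $i<k<j$. Each of the pairs $(i,k)$ and $(k,j)$ falls under Case 1 or Case 2. Hence both values equal that of a $k$-edge entering $\gamma$.

**Case 4: $i=j$.** By (E1), $(i,i+1)$ is an arc, and $\delta,\delta'$ read ${+}{-}$ and ${-}{+}$ there. If $z$ has another descent $k$, compare both edges with a $k$-edge using Cases 1–3. Otherwise
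$$z(1)<\dots<z(i)=i+1\qquad\text{and}\qquad i=z(i+1)<\dots<z(n),$$
which forces $z=s_i$. Then $\delta$ and $\delta'$ have no arcs. By (a) and (1), both values equal $g_ag_b$, where $a,b$ are the words of $\gamma$.

We define $P_\gamma$ to be the common value. Then (b) holds for all edges entering $\gamma$.

### Step 2. Property (c) holds for $\gamma$

Suppose entries $j,j+1$ of $\gamma$ are equal signs, say ${+}{+}$. Choose an edge $\delta\xrightarrow{i}\gamma$. Then $i\ne j$, since $j$ is not a descent.

If $|i-j|\ge2$, then $\delta$ has the same two signs, so
$$\pi_jP_\gamma=\pi_i\pi_jP_\delta=\pi_iP_\delta=P_\gamma .$$

If $i=j+1$, then $z(j+2)<j+1$, and so $z(j+2)<j$ because $j$ is fixed. Thus $\gamma$ reads ${+}{+}B$ in positions $j,j+1,j+2$, with the partner of $B$ to the left. There is a path
$$B{+}{+}\xrightarrow{j}{+}B{+}\xrightarrow{i}{+}{+}B .$$
Since $\pi_iP_{B++}=P_{B++}$ by induction,
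$$P_\gamma=\pi_i\pi_jP_{B++}=\pi_i\pi_j\pi_iP_{B++}=\pi_j\pi_i\pi_jP_{B++},$$
and this is fixed by $\pi_j$. The case $i=j-1$ is the mirror image.

This completes the proof of Proposition 2, and with it the proof of Theorem 1. ∎
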